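\documentclass{article}
\usepackage[a4paper, total={6.2in, 8.2in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\val}[1]{[\![#1]\!]}

\begin{document}
\title{Regularity of pure maps is a large cardinal axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $i)$ for regular $\kappa\leq\mu$, the $\mu$-pure maps are regular monomorphisms in all $\mu$-accessible categories axiomatized in $\kappa$-coherent logic iff every $\mu$-complete filter extends to a $\kappa$-complete ultrafilter, and $ii)$ sufficiently pure maps are regular (or strict) monomorphisms in every accessible category iff there is a proper class of almost strongly compact cardinals. These cardinals are needed already for finitely accessible categories, and also for accessible categories of monomorphisms with amalgamation. This answers a question of Kanalas.
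\end{abstract}

\subsubsection*{Introduction} Ad\'amek and Rosick\'y asked in \cite{AR} whether the $\lambda$-pure maps of a $\lambda$-accessible category have to be regular monomorphisms. They do not, as an $\omega$-pure map can be a non-invertible epimorphism \cite{AHT}. In that example the failure disappears once we demand a higher degree of purity. So the problem which remains is whether sufficiently pure maps are always regular.

Regularity holds if the category has pushouts \cite{AHT}, or products \cite{HP}, or more generally the very weak cokernel pairs of Positselski \cite[Corollary 12.2]{Pos}. The closest earlier work is \cite{Kan}. There Kanalas obtains the weaker conclusion that pure maps are strict monomorphisms, for the models of a $\kappa$-site whose families have $<\kappa$ legs, where $\kappa$ is $\omega$ or strongly compact \cite[Theorem 22]{Kan}. He deduces that under a proper class of strongly compact cardinals, sufficiently pure maps are strict in every accessible category \cite[Theorem 24]{Kan}, and he asks whether large cardinals are needed for this \cite[Question 26]{Kan}.

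We improve ``strict'' to ``regular'' in both theorems, weaken their hypotheses, and prove that the new hypotheses are necessary. Theorem~\ref{main} does this for each pair of cardinals $\kappa\leq\mu$, and Theorem~\ref{sized} refines it according to the size of the objects. Theorem~\ref{answer} answers the question: the statement about all accessible categories is equivalent to the existence of a proper class of almost strongly compact cardinals.

For accessible categories we refer to \cite{AR}. The same large cardinal axiom is known to be equivalent to the accessibility of powerful images, by Brooke-Taylor and Rosick\'y \cite{BR} in one direction and by Boney and Unger \cite{BU} in the other. We borrow two ideas. One is the classical fact that an extension of an existentially closed structure maps into an ultrapower of that structure. The other is to code an ultrafilter as a coherent choice of one block from each partition; this is used in \cite{BU}, where it is traced back to Shelah.

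Here is an outline. If $M\to N$ is pure then $N$ has two maps to an ultrapower $N^U$: the diagonal, and a limit of partial retractions onto $M$. Their equalizer is $M$. For the converse we turn a filter into a set $W$ of constraints whose solutions give ultrafilters extending it. We consider structures in which certain elements mark sets of constraints, and any two different markers come with a solution of the constraints that they share. If $W$ has no solution then a marker for the whole of $W$ cannot be doubled, so adjoining it is an epimorphism. On the other hand it is approximated by the markers of the small subsets of $W$, so adjoining it is pure. With more work the example can be given the amalgamation property.

Throughout, $\kappa,\lambda,\mu$ are infinite regular cardinals and filters are proper. Signatures are many-sorted and finitary, sorts may be empty, and $|N|$ is the total number of elements of a structure $N$.

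\begin{definition}
A map $f:M\to N$ of a $\mu$-accessible category is $\mu$-pure if, whenever $fu=vt$ for maps $u:A\to M$, $t:A\to A'$, $v:A'\to N$ with $A$ and $A'$ $\mu$-presentable, there is $d:A'\to M$ with $dt=u$.
\end{definition}

\begin{remark}
\label{monos}
A regular monomorphism is the equalizer of one parallel pair, and a strict monomorphism is the joint equalizer of a family of pairs. We have regular $\Rightarrow$ strict $\Rightarrow$ strong $\Rightarrow$ extremal, and an epimorphism in any of these classes is invertible. Our positive results give regular monomorphisms and our counterexamples are epimorphisms, so they apply to all four notions.
\end{remark}

The following notions are studied in \cite{BM} and \cite{BU}.

\begin{definition}
An infinite cardinal $\nu$ is $\kappa$-strongly compact if every $\nu$-complete filter on any set extends to a $\kappa$-complete ultrafilter. An uncountable limit cardinal $\nu$ is almost strongly compact if it is $\kappa$-strongly compact for all $\kappa<\nu$.
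\end{definition}

\begin{remark}
\label{cardinals}
Every infinite cardinal is $\omega$-strongly compact, and an uncountable $\kappa$ is strongly compact iff it is $\kappa$-strongly compact. Any cardinal above a $\kappa$-strongly compact one is $\kappa$-strongly compact. If $\mu$ is $\kappa$-strongly compact then, by extending the filter of co-bounded subsets of $\mu$, we see that $\kappa\leq\mu$, and that there is a measurable cardinal if $\kappa>\omega$.

There is a proper class of almost strongly compact cardinals iff for each $\kappa$ there is a $\kappa$-strongly compact cardinal. For the non-trivial direction start from any infinite $\nu_0$ and let $\nu_{n+1}>\nu_n$ be $\nu_n^+$-strongly compact. Then $\sup_n\nu_n$ is almost strongly compact.
\end{remark}

\begin{definition}
A formula of $L_{\kappa\kappa}$ is positive existential if it is built from atomic formulas by conjunctions, disjunctions and existential quantifications of length $<\kappa$. A $\kappa$-coherent theory $T$ is a set of $L_{\kappa\kappa}$-sentences $\forall\vec x\,(\varphi\to\psi)$ with $\varphi,\psi$ positive existential. $\Mod(T)$ is the category of its models and their homomorphisms.
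\end{definition}

\begin{remark}
\label{sites}
By induction on formulas, $\Mod(T)$ is closed in the category of structures under $\kappa$-directed colimits. By \L o\'s's theorem it is closed under ultrapowers by $\kappa$-complete ultrafilters.

This covers the setting of \cite{Kan}. Let $(\mathcal C,E)$ be a $\kappa$-site, i.e.~a small category with $\kappa$-small limits and a set $E$ of families of arrows with common codomain, and suppose that these families have $<\kappa$ legs. Its models are the functors $\mathcal C\to\Set$ preserving $\kappa$-small limits and making the families jointly surjective. With a sort for each object and a function symbol for each arrow, these requirements form a $\kappa$-coherent theory.
\end{remark}

We write $\mathcal A_\lambda$ for a skeleton of the full subcategory of $\lambda$-presentable objects of $\mathcal A$.

\begin{proposition}
\label{axiomatize}
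Let $\lambda\leq\kappa$ and let $\mathcal A$ be $\lambda$-accessible, such that $\mathcal A_\lambda$ has $<\kappa$ arrows. Then $\mathcal A\simeq\Mod(T)$ for a $\kappa$-coherent theory $T$.
\end{proposition}

\begin{proof}
$\mathcal A$ is equivalent to the category of those presheaves on $\mathcal A_\lambda$ whose category of elements is $\lambda$-filtered \cite[2.24--2.26]{AR}. Filteredness means that any $<\lambda$ objects map to a common object, and that any $<\lambda$ parallel arrows are coequalized by some arrow. So to the equations defining presheaves we add
\[
\forall (x_j)_{j\in J}\ \bigvee_{c}\ \exists y{:}c\ \bigwedge_{j\in J}\ \bigvee_{u:c_j\to c}u^*y=x_j
\]
for each family of objects $(c_j)_{j\in J}$ with $|J|<\lambda$, where $x_j$ has sort $c_j$, and
\[
\forall y{:}c'\ \Big(\bigwedge_{j,l\in J}u_j^*y=u_l^*y\ \to\ \bigvee_{t}\exists z\ t^*z=y\Big)
\]
for each family $(u_j:c\to c')_{j\in J}$ with $|J|<\lambda$. Here $t$ ranges over the arrows out of $c'$ for which $tu_j$ does not depend on $j$. All conjunctions and disjunctions have length $<\kappa$.
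\end{proof}

We begin with the positive direction.

\begin{proposition}
\label{retractions}
Let $\kappa\leq\mu$, let $T$ be $\kappa$-coherent with $\Mod(T)$ $\mu$-accessible, and let $f:M\to N$ be $\mu$-pure. Consider the following conditions on a sort-preserving function $r:N\to M$:
\begin{itemize}
\item[$i)$] $M\models\varphi(r\vec b)$, for each atomic $\varphi$ and each $\vec b$ with $N\models\varphi(\vec b)$;
\item[$ii)$] $r(fa)=a$, for each $a\in M$.
\end{itemize}
Any $<\mu$ of these conditions can be met simultaneously. In particular $f$ is an embedding.
\end{proposition}

\begin{proof}
Let the given conditions belong to the facts $\varphi_j(\vec b_j)$ and to the elements $a_l$. Write $M$ and $N$ as $\mu$-directed colimits of $\mu$-presentable models. These are colimits of structures, by Remark~\ref{sites}. Take a stage $u:M_0\to M$ containing preimages $a_l^0$ of the $a_l$, and a stage $v:N_0\to N$ with $fu=vt$ for some $t$. Passing to a later stage, we may assume that each element $b$ among the $\vec b_j$ and the $fa_l$ has a chosen preimage $b'\in N_0$, that $N_0\models\varphi_j(\vec b_j')$, and that $(fa_l)'=t(a_l^0)$.

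Purity gives $d:N_0\to M$ with $dt=u$. Put $r(b)=d(b')$ for these $b$. Then all the given conditions hold. The other values of $r$ can be chosen arbitrarily, since the same argument applied to the fact $b=b$ shows that a sort inhabited in $N$ is inhabited in $M$.

Finally, if $\varphi$ is atomic (possibly an equation) and $N\models\varphi(f\vec a)$, then $i)$ for this fact and $ii)$ for the entries of $\vec a$ give $M\models\varphi(\vec a)$.
\end{proof}

\begin{theorem}
\label{positive}
Let $\mu$ be $\kappa$-strongly compact and let $T$ be $\kappa$-coherent with $\Mod(T)$ $\mu$-accessible. Then every $\mu$-pure map of $\Mod(T)$ is a regular monomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{retractions} we may take the map to be the inclusion of a substructure $M\subseteq N$. Let $I$ be the set of all sort-preserving functions $N\to M$. For $b\in N$ define $\bar b,\hat b\in N^I$ by $\bar b(r)=b$ and $\hat b(r)=r(b)$. For a tuple $\vec s$ from $N^I$ write $\val{\varphi(\vec s)}=\{r\in I: N\models\varphi(\vec s(r))\}$. Consider the sets
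\begin{equation}
\label{sets}
\val{\varphi(\hat b_1,\dots,\hat b_n)}\quad(\varphi\text{ atomic},\ N\models\varphi(b_1,\dots,b_n)),\qquad\qquad\val{\hat a=\bar a}\quad(a\in M).
\end{equation}
By Proposition~\ref{retractions} any $<\mu$ of them have a common point. So they generate a $\mu$-complete filter, which extends to a $\kappa$-complete ultrafilter $U$. The ultrapower $N^U$ is a model of $T$. Define
\[
g,h:N\rightrightarrows N^U,\qquad g(b)=[\bar b],\qquad h(b)=[\hat b].
\]
The diagonal $g$ is a homomorphism. The sets of the first kind in \eqref{sets} make $h$ a homomorphism, and those of the second kind make $g$ and $h$ agree on $M$. Conversely, if $g(b)=h(b)$ then $b=r(b)$ for some $r\in I$, hence $b\in M$. So $M$ is the equalizer of $g$ and $h$ among all structures, and therefore also in the full subcategory $\Mod(T)$.
\end{proof}

For $\kappa=\omega$ this strengthens \cite[Corollary 23]{Kan}, and it needs no large cardinals:

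\begin{corollary}
In a $\lambda$-accessible category axiomatized in finitary coherent logic, $\lambda$-pure maps are regular monomorphisms.
\end{corollary}

Now we turn to the converse. The first step is to express the extension of a filter as a system of constraints.

\begin{definition}
Let $P$ be a set of variables, each $p\in P$ having a range $\theta_p$ which is a cardinal with $2\leq\theta_p<\kappa$. An assignment is a function $e$ on $P$ with $e(p)<\theta_p$. A formula over $P$ is a finite Boolean combination of expressions ``$p=i$'' with $i<\theta_p$.

A $\kappa$-system $(P,W)$ is such a set $P$ together with a set $W$ of constraints, each $w\in W$ being labelled by a formula $\phi_w$ over $P$. A map of $\kappa$-systems is a pair of injections preserving the ranges and the labels.

A set $S\subseteq W$ is satisfiable if one assignment makes $\phi_w$ true for all $w\in S$. It is thin if it is a finite union of satisfiable sets, and thick otherwise. The system is an obstruction at $\mu$ if $W$ is thick, while its subsets of size $<\mu$ are satisfiable.
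\end{definition}

The thin sets are closed under subsets and finite unions. As assignments can be restricted and extended, a set is thin iff its image under a map of systems is thin. Note also that an obstruction at $\mu$ has at least $\mu$ constraints.

\begin{proposition}
\label{obstruction}
Let $\mathfrak B$ be a $\kappa$-complete field of subsets of $I$, and let $\mathcal F$ be a filter of $\mathfrak B$ in which any $<\mu$ members have a common point. If no $\kappa$-complete ultrafilter of $\mathfrak B$ contains $\mathcal F$, then there is a $\kappa$-system with at most $(|\mathfrak B|+\kappa)^{<\kappa}$ elements which is an obstruction at $\mu$.

In particular, if $\mu$ is not $\kappa$-strongly compact then some $\kappa$-system is an obstruction at $\mu$.
\end{proposition}

\begin{proof}
The variables of range $\theta$ are the functions $p:I\to\theta$ whose fibres belong to $\mathfrak B$. Each $x\in I$ gives the assignment $p\mapsto p(x)$. Let $W$ be the set of formulas which are true at all points of some member of $\mathcal F$, each labelled by itself. The bound on the size is clear, and any $<\mu$ constraints are satisfied at some point of $I$.

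Suppose that $W$ is thin, so that each constraint is satisfied by one of the assignments $e_1,\dots,e_n$. Then one of them, say $e$, satisfies all of $W$. Otherwise each $e_j$ would falsify some $\phi_j\in W$, and none of them would satisfy $\bigwedge_j\phi_j\in W$.

Put $U=\{A\in\mathfrak B: e(1_A)=1\}$, where $1_A:I\to2$ is the characteristic function. The formulas
\[
1_{A\cap A'}=1\leftrightarrow(1_A=1\wedge 1_{A'}=1),\qquad 1_{I\setminus A}=1\leftrightarrow\neg(1_A=1),\qquad p=i\to 1_{p^{-1}(i)}=1
\]
are true everywhere, so $e$ satisfies them. By the first two $U$ is an ultrafilter of $\mathfrak B$. It contains $\mathcal F$, because ``$1_A=1$'' is in $W$ for $A\in\mathcal F$. By the third, $p^{-1}(e(p))\in U$ for each $p$. Thus every partition of $I$ into $<\kappa$ members of $\mathfrak B$ has a block in $U$.

Given $A_\alpha\in U$ for $\alpha<\gamma<\kappa$, apply this to the partition consisting of $\bigcap_\alpha A_\alpha$ and the sets $(\bigcap_{\beta<\alpha}A_\beta)\setminus A_\alpha$. We get $\bigcap_\alpha A_\alpha\in U$. So $U$ is $\kappa$-complete, a contradiction.
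\end{proof}

\begin{definition}
An object of $\mathcal K_\kappa$ consists of
\begin{itemize}
\item a $\kappa$-system $(P,W)$ and a set $B$, whose elements we call markers,
\item a set $H(b)\subseteq W$ for each $b\in B$,
\item an assignment $e(b,b')$ satisfying $H(b)\cap H(b')$ for each pair $b\neq b'$ in $B$.
\end{itemize}
The arrows are the embeddings. That is, an arrow $g$ is a map of systems together with an injection on markers, such that $w\in H(b)\Leftrightarrow gw\in H(gb)$ and $e(gb,gb')(gp)=e(b,b')(p)$.
\end{definition}

\begin{proposition}
\label{Kprops}
$\mathcal K_\kappa$ is $\mu$-accessible for every $\mu$, in particular it is finitely accessible. Its $\mu$-presentable objects are those with $<\mu$ elements. All its arrows are monomorphisms, and it has equalizers and wide pullbacks. It is axiomatized by a $\kappa$-coherent theory whose signature and set of axioms have size $\leq\kappa$. It is also the category of models of a $\kappa$-site whose families have $<\kappa$ legs.
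\end{proposition}

\begin{proof}
A subset of an object is a subobject as soon as it contains the finitely many variables of each of its constraints. A directed union of objects is an object, and it is the colimit. So each object is the $\mu$-directed colimit of its subobjects with $<\mu$ elements, and objects of this size are $\mu$-presentable. Conversely, a $\mu$-presentable object is a retract of such a subobject. Arrows are injective, and equalizers and wide pullbacks are computed in sets.

The shape of a formula is obtained by replacing the successive occurrences of variables by placeholders $x_1,\dots,x_n$, remembering their ranges. Take a sort $B$, a sort $P_\theta$ for each range $\theta$, and a sort $W_\tau$ for each shape $\tau$, with function symbols $x_1,\dots,x_n$ from $W_\tau$ to the appropriate sorts $P_\theta$. Take relation symbols for $\neq$, for $w\in H(b)$, for $w\notin H(b)$, and symbols $V_i(b,b',p)$ meaning $e(b,b')(p)=i$.

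The axioms say that the symbols for $\neq$ and $\notin$ are the complements of $=$ and $\in$, that
\[
b\neq b'\to\bigvee_{i<\theta}V_i(b,b',p),\qquad V_i(b,b',p)\wedge V_j(b,b',p)\to\bot\quad(i\neq j),\qquad V_i(b,b,p)\to\bot,
\]
and that, for $w$ of sort $W_\tau$ and each tuple of values $(i_1,\dots,i_n)$ falsifying $\tau$,
\[
b\neq b'\ \wedge\ w\in H(b)\ \wedge\ w\in H(b')\ \wedge\ \bigwedge_{s\leq n}V_{i_s}(b,b',x_s(w))\ \to\ \bot .
\]
The models are the objects of $\mathcal K_\kappa$, and the homomorphisms are the embeddings.

For the last claim let $\mathcal C$ be the opposite of the category of $\kappa$-presentable structures of this signature. Then structures correspond to functors $\mathcal C\to\Set$ preserving $\kappa$-small limits. Each axiom has the form $\varphi\to\bigvee_j\psi_j$, with $\varphi$ a finite conjunction of atomic formulas and with $<\kappa$ atomic formulas $\psi_j$. It corresponds to the family dual to the maps from the structure presented by $\varphi$ to those presented by the $\varphi\wedge\psi_j$.
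\end{proof}

\begin{theorem}
\label{Kexample}
Let the $\kappa$-system $(P,W)$ be an obstruction at $\mu$. Then $\mathcal K_\kappa$ contains a $\mu$-pure epimorphism $M\to N$ which is not invertible, with $|N|\leq|P|+|W|^{<\mu}$.
\end{theorem}

\begin{proof}
For each $S\subseteq W$ with $|S|<\mu$ fix an assignment $e_S$ satisfying $S$. The object $N$ has underlying system $(P,W)$, a marker $b_S$ for each such $S$, and one more marker $b_W$. Put
\[
H(b_S)=S,\qquad e(b_S,b_{S'})=e_{S\cap S'}\quad(S\neq S'),
\]
where $S$ or $S'$ may be $W$. This makes sense, as at most one of two different indices is $W$. Let $M=N\setminus\{b_W\}$. The inclusion is not invertible.

It is an epimorphism. Indeed, let $g,h:N\to Q$ agree on $M$ and suppose $g(b_W)\neq h(b_W)$. Both $H(gb_W)$ and $H(hb_W)$ contain the image of $W$. So $e(gb_W,hb_W)$ satisfies this image, although $W$ is thick.

To see that it is $\mu$-pure, it suffices to find for each subobject $N_0\subseteq N$ with $<\mu$ elements an embedding $r:N_0\to M$ fixing $N_0\cap M$. (Given $v:A'\to N$ as in the definition, take $N_0=v[A']$ and $d=rv$.) We may assume $b_W\in N_0$. Let $S_0$ be the union of $W\cap N_0$ and of all $S\neq W$ with $b_S\in N_0$. Then $|S_0|<\mu\leq|W|$, so there is $S^*$ with $S_0\subsetneq S^*\subseteq W$ and $|S^*|<\mu$. Define $r(b_W)=b_{S^*}$.

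As $b_{S^*}\notin N_0$, the map $r$ is injective. Every constraint of $N_0$ lies both in $H(b_W)$ and in $H(b_{S^*})$. For any other marker $b_S\in N_0$ we have $S^*\cap S=S=W\cap S$, so the assignments are preserved too.
\end{proof}

Pushouts force pure maps to be regular, so it is natural to ask whether amalgamation does the same, at least for a large $\mu$. (Amalgamation means that every span can be completed to a commutative square.) A terminal object provides amalgamation trivially, so the interesting case is when all arrows are monomorphisms.

Two things stand in the way of amalgamation in $\mathcal K_\kappa$. One extension may add constraints which spoil an assignment given in the other. And a marker of one extension may have to be identified with two different markers of the other. We deal with the second problem first, by means of a graph on the constraints.

We write $X\subseteq^*Y$ if $X\setminus Y$ is thin, and $X=^*Y$ if $X\subseteq^*Y\subseteq^*X$.

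\begin{definition}
A configuration is a $\kappa$-system $(P,W)$ with a reflexive symmetric relation $\sim$ on $W$, a set $B$ of markers, and for each $b\in B$ two sets $H^+(b),H^-(b)$ whose union is $W$. A map of configurations is a map of systems which preserves and reflects $\sim$, together with an injection $g$ on markers, such that $H^{\pm}(b)$ is sent into $H^{\pm}(gb)$.

A resolution of a configuration is a set $X\supseteq B$ with a function $\sigma:W\to X$ such that:
\begin{itemize}
\item[(R1)] $W$ has a colouring with finitely many colours, in which $w$ and $w'$ get different colours whenever $w\sim w'$ and $\sigma w\neq\sigma w'$;
\item[(R2)] for any $x,y\in X$ there is a thin set $Z$ such that, for all $w\in\sigma^{-1}(x)\setminus Z$ and $w'\in\sigma^{-1}(y)\setminus Z$, we have $w\sim w'$ iff $x=y$;
\item[(R3)] $H^+(b)=^*\sigma^{-1}(b)$ and $H^-(b)=^*W\setminus\sigma^{-1}(b)$ for each $b\in B$.
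\end{itemize}
\end{definition}

Call $K\subseteq W$ an almost clique if its elements outside some thin set are pairwise adjacent under $\sim$. By (R2) every fibre of $\sigma$ is an almost clique.

\begin{proposition}
\label{clique}
Let $\sigma:W\to X$ satisfy (R1) and (R2), and let $K$ be a thick almost clique. Then $K$ meets exactly one fibre $\sigma^{-1}(x)$ in a thick set, and $K\subseteq^*\sigma^{-1}(x)$.
\end{proposition}

\begin{proof}
We may assume that the elements of $K$ are pairwise adjacent. By (R1) $K$ meets only finitely many fibres. If it met two of them in thick sets, we could pick an element of each outside the thin set given by (R2), and these would not be adjacent.
\end{proof}

\begin{proposition}
\label{amalgam}
Let $M\to N_1$ and $M\to N_2$ be maps of configurations, where $N_1$ and $N_2$ have resolutions. Then they can be completed to a commutative square by maps $N_i\to Q$, where $Q$ has a resolution.
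\end{proposition}

\begin{proof}
We use the subscripts $M,1,2$ for the data of $M,N_1,N_2$. Assume that the maps are inclusions, with $P_1\cap P_2=P_M$ and $W_1\cap W_2=W_M$. Let $\sigma_i:W_i\to X_i$ be resolutions, and call $t_i(x)=\sigma_i^{-1}(x)\cap W_M$ the trace of $x\in X_i$.

Adjacency and thinness within $W_M$ are the same in $N_1$ and in $N_2$, and traces are almost cliques. So by Proposition~\ref{clique}, if $t_1(x)$ is thick then there is a unique $y\in X_2$ with $t_1(x)\cap t_2(y)$ thick, and $t_1(x)\subseteq^*t_2(y)$. The same holds with the indices exchanged. Hence $t_1(x)=^*t_2(y)$, and $x\mapsto y$ is a bijection between the points of $X_1$ and of $X_2$ having thick trace.

For $b\in B_M$ we have
\[
H^+_M(b)\subseteq H^+_i(b)=^*\sigma_i^{-1}(b),\qquad W_M\setminus H^+_M(b)\subseteq H^-_M(b)\subseteq H^-_i(b)=^*W_i\setminus\sigma_i^{-1}(b).
\]
So $t_1(b)=^*H_M^+(b)=^*t_2(b)$. If these sets are thick then our bijection sends $b$ to $b$. If they are thin then we extend the bijection by $b\mapsto b$.

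Glue $X_1$ and $X_2$ along the resulting partial bijection to get $X=X_1\cup X_2$. For $x\notin X_i$ regard $\sigma_i^{-1}(x)$ and $t_i(x)$ as empty. Then $t_1(x)=^*t_2(x)$ for every $x\in X$.

Let $Q$ have variables $P_1\cup P_2$, constraints $W=W_1\cup W_2$, and markers $B_1\cup B_2\subseteq X$. Define $\sigma:W\to X$ to be $\sigma_1$ on $W_1$ and $\sigma_2$ on $W_2\setminus W_M$. As the traces almost agree,
\begin{equation}
\label{fibres}
\sigma^{-1}(x)\cap W_i=^*\sigma_i^{-1}(x)\qquad(x\in X,\ i=1,2).
\end{equation}
Keep the relation $\sim$ on $W_1$ and on $W_2$. Make $w\in W_1\setminus W_M$ and $w'\in W_2\setminus W_M$ adjacent iff $\sigma w=\sigma w'$. Finally put
\[
H^+(b)=\sigma^{-1}(b)\cup H_1^+(b)\cup H_2^+(b),\qquad H^-(b)=(W\setminus\sigma^{-1}(b))\cup H_1^-(b)\cup H_2^-(b),
\]
where $H_i^\pm(b)=\emptyset$ if $b\notin B_i$. The inclusions $N_i\to Q$ are maps of configurations which agree on $M$.

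It remains to check that $\sigma$ is a resolution. For (R1) colour $W_1$ as in $N_1$ and $W_2\setminus W_M$ as in $N_2$, using disjoint sets of colours. For pairs lying in the same $W_i$, (R2) follows from \eqref{fibres} and from (R2) in $N_i$. For the other pairs it holds by the definition of $\sim$. (R3) follows from \eqref{fibres} and from (R3) in $N_1$ and $N_2$.
\end{proof}

We cannot make the resolution a part of the structure, since then one constraint would determine the marker $b_W$, and purity would be lost. The following data record only that a resolution exists.

\begin{definition}
A certificate on a configuration consists of a natural number $k$, a colouring $W\to k$, an equivalence relation $\equiv$ on $W$, and a finite (possibly empty) list of assignments for each ordered pair $(u,v)$ of elements of $W\sqcup B$. Writing $Z(u,v)$ for the set of constraints satisfied by some member of that list, we require the following for all $v,v',w,w'\in W$ and $b,b'\in B$:
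\begin{itemize}
\item[(C1)] if $w\sim w'$ and $w\not\equiv w'$, then $w$ and $w'$ have different colours;
\item[(C2)] if $w\equiv v$, $w'\equiv v'$ and $w,w'\notin Z(v,v')$, then $w\sim w'$ iff $v\equiv v'$;
\item[(C3)] the elements of $H^+(b)\setminus Z(b,b)$ are pairwise adjacent and do not lie in $H^-(b)$;
\item[(C4)] if $w\equiv v\equiv w'$, $w\in H^-(b)\setminus Z(v,b)$ and $w'\in H^+(b)$, then $w'\in Z(b,w)$;
\item[(C5)] if $b\neq b'$, then $H^+(b)\cap H^+(b')\subseteq Z(b,b')$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{certificate}
A configuration has a certificate iff it has a resolution.
\end{proposition}

\begin{proof}
The sets $Z(u,v)$ are thin, and by choosing the list we can make $Z(u,v)$ contain any prescribed thin set.

Given a resolution $\sigma$, let $\equiv$ be its kernel and take the colouring from (R1). By (R2) we can choose the $Z(v,v')$ so that (C2) holds. By (R2) and (R3) we can choose the $Z(b,b)$ and $Z(b,b')$ so that (C3) and (C5) hold. For (C4) fix $b$ and a class $C=\sigma^{-1}(x)$. If $x=b$ then $C\cap H^-(b)$ is thin, and we let $Z(v,b)$ contain it for all $v\in C$. If $x\neq b$ then $C\cap H^+(b)$ is thin, and we let $Z(b,w)$ contain it for all $w\in C$.

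Conversely, take a certificate. By (C1) and (C2) the quotient map $W\to W/{\equiv}$ satisfies (R1) and (R2). Suppose that $H^+(b)$ is thick. It is an almost clique by (C3), so Proposition~\ref{clique} gives a class $C_b$ with $H^+(b)\subseteq^*C_b$. Pick $v\in C_b$. If some $w\in C_b\cap H^-(b)$ were outside $Z(v,b)$, then by (C4) the thick set $C_b\cap H^+(b)$ would be contained in $Z(b,w)$. So $C_b\cap H^-(b)$ is thin, and $H^+(b)=^*C_b$. By (C5) different markers give different classes.

Let $X$ be the disjoint union of $W/{\equiv}$ and $B$, with $b$ identified with $C_b$ whenever $H^+(b)$ is thick, and let $\sigma$ send each constraint to its class. Then $H^+(b)=^*\sigma^{-1}(b)$ for all $b$, and $H^-(b)=^*W\setminus H^+(b)$ by (C3). So $\sigma$ is a resolution.
\end{proof}

The problem of spoiled assignments is solved by allowing an arrow to discard the certificate, at the cost of increasing a counter.

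\begin{definition}
An embedding of certified configurations is a map of configurations which also reflects membership in the sets $H^\pm(b)$, and along which the certificate of the target restricts to that of the source (with the same $k$).

The objects of $\mathcal L_\kappa$ are the pairs $(n,A)$, where $n<\omega$ is called the level and $A$ is a certified configuration. The arrows $(n,A)\to(n',A')$ are the embeddings if $n=n'$, and all maps of the underlying configurations if $n<n'$. There are none if $n>n'$.
\end{definition}

\begin{theorem}
\label{Lexample}
$\mathcal L_\kappa$ has amalgamation and all its arrows are monomorphisms. For every uncountable $\mu$ it is $\mu$-accessible, and its $\mu$-presentable objects are those with $<\mu$ elements. If $\mu$ is uncountable and some $\kappa$-system is an obstruction at $\mu$, then $\mathcal L_\kappa$ contains a $\mu$-pure epimorphism which is not invertible.
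\end{theorem}

\begin{proof}
Arrows are injective, hence monomorphisms. Given $(m,M)\to(n_i,N_i)$ for $i=1,2$, Propositions~\ref{amalgam} and \ref{certificate} provide an amalgam $Q$ of the underlying configurations which has a certificate. Then $(n_1+n_2+1,Q)$ completes the square.

Conditions (C1)--(C5) are universal statements, each instance of which involves finitely many elements. So certified configurations are closed under directed unions of embeddings, and under subsets which contain the variables of their constraints.

Let $\mu$ be uncountable. In a $\mu$-directed diagram the levels are bounded, because any countably many indices have an upper bound. So on a final segment the level is a constant $n$ and the arrows are embeddings. The union of this segment, at level $n$, is the colimit: compatible embeddings glue to an embedding, and compatible maps of configurations glue to a map of configurations. An arrow into this union from an object with $<\mu$ elements has its image in some member of the segment, and factors through that member. So such objects are $\mu$-presentable. Every object is the $\mu$-directed union of its subobjects of this size and of the same level. This proves the claims about accessibility.

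Now let $(P,W)$ be an obstruction at $\mu$, and take the assignments $e_S$ and the markers $b_S$ (including $b_W$) from the proof of Theorem~\ref{Kexample}. Put $H^+(b_S)=S$ and $H^-(b_S)=W\setminus S$. Let $\sim$ and $\equiv$ be the total relation, and let $k=1$. Attach the one-element list $(e_{S\cap S'})$ to $(b_S,b_{S'})$ when $S\neq S'$, and the list $(e_S)$ to $(b_S,w)$ when $w\in W\setminus S$. Let all other lists be empty. Then (C1)--(C3) are trivial, and (C4) and (C5) hold by the choice of the lists. Call this certified configuration $N$, let $M=N\setminus\{b_W\}$, and consider the non-invertible inclusion $(0,M)\to(0,N)$.

If two arrows $g,h$ out of $(0,N)$ agree on $M$ and $g(b_W)\neq h(b_W)$, then by (C5) the image of $W$ lies in the thin set $Z(gb_W,hb_W)$. This is impossible, so the inclusion is an epimorphism.

Only objects of level $0$ map to $(0,N)$. So for purity it is enough to check that the map $r:N_0\to M$, $b_W\mapsto b_{S^*}$ from the proof of Theorem~\ref{Kexample} is an embedding of certified configurations. Each constraint $w$ of $N_0$ lies in $S^*$. Hence, for $b=b_W$ and $b=b_{S^*}$ alike, $w$ is in $H^+(b)$ and not in $H^-(b)$, and the lists at $(b,w)$, $(w,b)$ and $(b,b)$ are empty. For any other marker $b_S\in N_0$, the lists at $(b,b_S)$ and $(b_S,b)$ are $(e_S)$ in both cases.
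\end{proof}

We can now put the two directions together.

\begin{theorem}
\label{main}
For infinite regular cardinals $\kappa\leq\mu$ the following are equivalent:
\begin{itemize}
\item[$a)$] $\mu$ is $\kappa$-strongly compact;
\item[$b)$] whenever $T$ is $\kappa$-coherent and $\Mod(T)$ is $\mu$-accessible, the $\mu$-pure maps of $\Mod(T)$ are regular monomorphisms;
\item[$c)$] whenever the families of a $\kappa$-site have $<\kappa$ legs and its category of models is $\mu$-accessible, the $\mu$-pure maps of that category are strict monomorphisms;
\item[$d)$] every $\mu$-pure epimorphism of $\mathcal K_\kappa$ is invertible.
\end{itemize}
\end{theorem}

\begin{proof}
$a)\Rightarrow b)$ is Theorem~\ref{positive}. $b)\Rightarrow c)$ follows from Remark~\ref{sites}, and $c)\Rightarrow d)$ from Proposition~\ref{Kprops} and Remark~\ref{monos}. $d)\Rightarrow a)$ follows from Proposition~\ref{obstruction} and Theorem~\ref{Kexample}.
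\end{proof}

Taking $\mu=\kappa$, we see that the conclusion of \cite[Theorem 22]{Kan} holds for $\kappa$ exactly when $\kappa$ is $\omega$ or strongly compact. The equivalence also holds one size at a time:

\begin{theorem}
\label{sized}
Let $\kappa\leq\mu$, and let $\chi$ be an infinite cardinal with $\chi^{<\mu}=\chi$. The following are equivalent:
\begin{itemize}
\item[$a)$] in any $\mu$-complete field of sets with at most $\chi$ members, every $\mu$-complete filter extends to a $\kappa$-complete ultrafilter of the field;
\item[$b)$] whenever $T$ is $\kappa$-coherent with at most $\chi$ sorts, symbols and axioms, and $\Mod(T)$ is $\mu$-accessible, every $\mu$-pure map $M\to N$ of $\Mod(T)$ with $|N|\leq\chi$ is a regular monomorphism;
\item[$c)$] every $\mu$-pure epimorphism $M\to N$ of $\mathcal K_\kappa$ with $|N|\leq\chi$ is invertible.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $\kappa\leq\mu\leq\chi$. So $b)\Rightarrow c)$ follows from Proposition~\ref{Kprops}, and $c)\Rightarrow a)$ from the size bounds in Proposition~\ref{obstruction} and Theorem~\ref{Kexample}.

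For $a)\Rightarrow b)$ we use the notation from the proof of Theorem~\ref{positive}. Let $\Phi$ consist of the atomic formulas and of the positive existential subformulas of the axioms, so that $|\Phi|\leq\chi$ up to renaming variables. As $\chi^{<\kappa}=\chi$, closing off in $\kappa$ steps gives a substructure $N'\subseteq N^I$ of size $\leq\chi$ which contains all $\bar b$ and $\hat b$ and has the following property. If $\exists\vec y\,\psi(\vec x,\vec y)\in\Phi$, $\vec s$ is from $N'$ and $\val{\exists\vec y\,\psi(\vec s,\vec y)}$ is non-empty, then this set equals $\val{\psi(\vec s,\vec s\,')}$ for some $\vec s\,'$ from $N'$.

The sets $\val{\psi(\vec s)}$ with $\psi\in\Phi$ and $\vec s$ from $N'$ generate a $\mu$-complete field $\mathfrak B$ with at most $\chi$ members. It contains the sets \eqref{sets}, so by $a)$ these lie in a $\kappa$-complete ultrafilter $U$ of $\mathfrak B$. Form the quotient $N'/U$ as for an ultrapower. By induction on $\psi\in\Phi$,
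\[
N'/U\models\psi([\vec s])\iff\val{\psi(\vec s)}\in U .
\]
Here conjunctions and disjunctions are handled by $\kappa$-completeness, and quantifiers by the property of $N'$. For an axiom $\forall\vec x\,(\varphi\to\psi)$ we have $\val{\varphi(\vec s)}\subseteq\val{\psi(\vec s)}$, so $N'/U\models T$. As before, $M$ is the equalizer of the homomorphisms $b\mapsto[\bar b]$ and $b\mapsto[\hat b]$ from $N$ to $N'/U$.
\end{proof}

\begin{remark}
For inaccessible $\kappa=\mu=\chi$, condition $a)$ is the classical filter characterization of weak compactness \cite{KT}.
\end{remark}

Without reference to an axiomatization, the degree of purity that is needed is governed by the number of presentable objects and of the arrows between them:

\begin{corollary}
\label{threshold}
Let $\theta$ be an infinite cardinal and let $\mu>\theta$. The following are equivalent:
\begin{itemize}
\item[$a)$] $\mu$ is $\theta^+$-strongly compact;
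\item[$b)$] $\mu$-pure maps are regular monomorphisms in every $\mu$-accessible category $\mathcal A$ which, for some $\lambda\leq\theta^+$, is $\lambda$-accessible with at most $2^\theta$ arrows in $\mathcal A_\lambda$;
\item[$c)$] every $\mu$-pure epimorphism of $\mathcal K_{\theta^+}$ is invertible;
\item[$d)$] every $\mu$-pure epimorphism of $\mathcal L_{\theta^+}$ is invertible.
\end{itemize}
\end{corollary}

\begin{proof}
A $\theta^+$-complete ultrafilter is $(2^\theta)^+$-complete. Indeed, each coordinate of a function into $\{0,1\}^\theta$ is constant on a set of the ultrafilter, and hence so is the function. Thus $a)\Rightarrow b)$ follows from Proposition~\ref{axiomatize} and Theorem~\ref{positive} with $\kappa=(2^\theta)^+$.

Up to isomorphism, $\mathcal K_{\theta^+}$ has at most $\theta$ finite objects and arrows between them, and $\mathcal L_{\theta^+}$ has at most $\theta^{\aleph_0}\leq2^\theta$ countable objects and arrows between them. So $b)$ implies $c)$ and $d)$. Each of these implies $a)$, by Proposition~\ref{obstruction} and Theorems~\ref{Kexample} and \ref{Lexample}.
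\end{proof}

Finally we answer \cite[Question 26]{Kan}.

\begin{theorem}
\label{answer}
The following are equivalent:
\begin{itemize}
\item[$a)$] there is a proper class of almost strongly compact cardinals;
\item[$b)$] for every $\lambda$ and every $\lambda$-accessible category there is $\mu\vartriangleright\lambda$ such that $\mu$-pure maps are regular monomorphisms;
\item[$c)$] for every $\lambda$ and every $\lambda$-accessible category there is $\mu\vartriangleright\lambda$ such that $\mu$-pure maps are strict monomorphisms;
\item[$d)$] for every finitely accessible category in which all arrows are monomorphisms, there is $\mu$ such that $\mu$-pure epimorphisms are invertible;
\item[$e)$] for every $\aleph_1$-accessible category with amalgamation in which all arrows are monomorphisms, there is $\mu\vartriangleright\aleph_1$ such that $\mu$-pure epimorphisms are invertible.
\end{itemize}
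\end{theorem}

\begin{proof}
Assume $a)$ and let $\mathcal A$ be $\lambda$-accessible. Choose $\kappa\geq\lambda$ larger than the number of arrows of $\mathcal A_\lambda$, and an almost strongly compact $\nu>\kappa$. There are arbitrarily large $\mu\vartriangleright\lambda$, and $\mathcal A$ is $\mu$-accessible for all of them \cite[2.11--2.13]{AR}. Any such $\mu\geq\nu$ is $\kappa$-strongly compact, so Proposition~\ref{axiomatize} and Theorem~\ref{positive} give $b)$.

By Remark~\ref{monos}, $b)$ implies $c)$, and $c)$ implies both $d)$ and $e)$.

Given any $\kappa$, apply $d)$ to $\mathcal K_\kappa$, or $e)$ to $\mathcal L_\kappa$. By Theorem~\ref{Kexample}, respectively Theorem~\ref{Lexample}, no $\kappa$-system is an obstruction at the resulting $\mu$. By Proposition~\ref{obstruction} this $\mu$ is $\kappa$-strongly compact. Now $a)$ follows from Remark~\ref{cardinals}.
\end{proof}

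\begin{remark}
Large cardinals are needed even for one very concrete category. $\mathcal K_{\omega_1}$ has only countably many finitely presentable objects up to isomorphism, and they are finite structures. It admits a $\mu$ for which $\mu$-pure maps are regular (or strict) iff there is an $\omega_1$-strongly compact cardinal. If there is no measurable cardinal, for instance in $L$, then it has non-invertible $\mu$-pure epimorphisms for all $\mu$.

On the other hand, the strongly compact cardinals assumed in \cite[Theorem 24]{Kan} are not necessary. Starting from a proper class of supercompact cardinals with no measurable limit points, You and Yuan force a model with a proper class of almost strongly compact cardinals and no strongly compact cardinal \cite[Corollary 4.5]{YY}. All the conditions of Theorem~\ref{answer} hold in that model.
\end{remark}

The category $\mathcal K_\kappa$ is finitely accessible and $\mathcal L_\kappa$ has amalgamation, but the counter in $\mathcal L_\kappa$ destroys the colimits of $\omega$-chains. We do not know whether the two features can be combined.

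\begin{question}
Does condition $d)$ of Theorem~\ref{answer} still imply $a)$ if it is restricted to categories with amalgamation?
\end{question}

\end{document}
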